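# Rigorous finite-size scaling of correlations in critical thin films

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local functional theory predicts that the two-point function $G$ of a critical Ising film with like-sign surface fields decays on a length $\xi$ proportional to the thickness $L$. We bound $\xi$ for the nearest-neighbour Ising model itself, assuming neither a functional nor scaling. Between walls of up spins we prove $G\le 3^{-|y|/L}$ at parallel separation $y$, in *every* dimension $d\ge2$, at *every* temperature and for *every* $L$. A bound on $\xi$ linear in $L$ also holds for arbitrarily weak surface fields. At the bulk critical point we prove that $\xi$ is of order $L$ for $d\ge5$, and of order $L$ up to logarithms for $d=4$. In $d=3$ the linear bound is attained to within a factor of order $\ln L$, at the critical point for infinitely many $L$ and at a shifted temperature for all large $L$.

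---

An Ising-like film held at its bulk critical point has no large length other than its thickness $L$, so finite-size scaling asserts that its correlation length $\xi$ is a universal multiple of $L$ [1]. For like-sign $(++)$ surface fields, conformal invariance gives $L/\xi=2\pi$ in $d=2$ [2]. Parry, Macdonald and Rascón (PMR) [3] extended the local functional of Fisher, Upton and Borjan [4] to the two-point function. They recovered this value and predicted $L/\xi\simeq7.34$ in $d=3$ and $8.40$ in $d\ge4$. Later work has supported this picture without proving it. Simulations give a second-moment length of about $0.13L$ in $d=3$ [5], and functionals of this form have been related to the Yamabe problem and to holography [6]. On the rigorous side, exponential decay is known in a bulk field [7], and off criticality in the bulk [8,9] and the half-space [10]. The near-critical bulk correlation length is known up to logarithms for $d\ge4$, by methods that rely on mean-field behaviour [11]. As far as we know, it has not been proved that $\xi/L$ stays bounded in the critical three-dimensional film.

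Here we prove this, in all dimensions and uniformly in temperature. The idea is to embed the film in a lattice that branches three ways after each distance $L$. Reflection symmetry shows that each side branch carries at least as much correlation as the straight one, while a sum rule limits the total. We then derive lower bounds on $\xi$, which show that the power of $L$ cannot be improved in any dimension $d\ge3$.

We first define the model and state the results. Spins $\sigma_a=\pm1$ occupy the sites $a=(x,y,\mathbf z)$ with $1\le x\le L-1$, $y\in\mathbb Z$ and $\mathbf z\in\mathbb Z^{d-2}$, where $d,L\ge2$. The Boltzmann weight is

$$
\exp\Big(K\sum_{\langle ab\rangle}\sigma_a\sigma_b+\sum_aH_a\sigma_a\Big),\qquad H_a=h+h_1\delta_{x,1}+h_2\delta_{x,L-1},
$$

with $K=J/k_BT>0$, bulk field $h\ge0$ and surface fields $h_1,h_2>0$. The case $h=0$, $h_1=h_2=K$ describes walls of up spins at $x=0$ and $x=L$, and we call it the *fixed-spin film*.

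On an infinite lattice, averages refer to the plus state. This is the limit over finite regions with all outside spins fixed up. It does not depend on the choice of regions, so it has every symmetry of the lattice and fields. We write $G(a,b)=\langle\sigma_a\sigma_b\rangle-\langle\sigma_a\rangle\langle\sigma_b\rangle$. The true correlation length, called $\xi^{(0)}$ by PMR, is given by

$$
\frac1\xi=\min_x\lim_{y\to\infty}-\frac1y\ln G\big((x,0,\mathbf 0),(x,y,\mathbf 0)\big). \tag{1}
$$

Our main result is that, for all the above parameters and any two sites whose $y$ coordinates differ by $y$,

$$
0\le G(a,b)\le e^{-|y|/\xi},\qquad \frac L\xi\ \ge\ \frac{2\ln3}{\pi}\,\arcsin\Big(\min\Big\{1,\frac{h_1}K,\frac{h_2}K\Big\}\Big). \tag{2}
$$

In particular $G\le3^{-|y|/L}$ whenever $h_1,h_2\ge K$.

For the converse, let $h=0$ and let $K_c$ be the bulk critical coupling. Throughout, $c$ and $C$ denote positive constants independent of $L$. At $K_c$ and for large $L$,

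$$
\xi\ge cL\quad(d\ge5),\qquad \xi\ge \frac{cL}{(\ln L)^{5/2}}\quad(d=4), \tag{3}
$$

while in $d=3$

$$
\limsup_{L\to\infty}\frac{\ln L}{L}\,\xi(K_c)\ge\frac18,\qquad \liminf_{L\to\infty}\frac{\ln L}{L}\sup_{K\le K_c}\xi(K)\ge\frac1{16}. \tag{4}
$$

The proofs use three classical inequalities, valid for a ferromagnet on any finite graph. The FKG inequality [12] says that increasing functions of the spins have non-negative covariance, whatever the fields. Hence $G\ge0$. For non-negative fields, the Griffiths inequalities [13] say that averages of products of spins increase with every coupling and field. Also for non-negative fields, the GHS inequality [14] says that $\partial^2\langle\sigma_a\rangle/\partial H_b\partial H_{b'}\le0$.

By GHS, *$G$ can only decrease when a field is raised or a spin is fixed up*. Moreover $\langle\sigma_a\rangle$ is concave along any direction $f\ge0$ in the space of fields, so that

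$$
\langle\sigma_a\rangle_{H+f}-\langle\sigma_a\rangle_H\le\sum_bf_b\,G(a,b), \tag{5}
$$

with $G$ evaluated at $H$. The function $t\mapsto\langle\sigma_a\rangle_{tH}$ is concave and vanishes at $t=0$. Its slope at $t=1$ is therefore at most its value, which gives the sum rule

$$
\sum_bH_b\,G(a,b)\le\langle\sigma_a\rangle\le1. \tag{6}
$$

Both (5) and (6) pass to the plus state, because the finite-volume $G$ increases to its limit.

We also need a reflection inequality of the type introduced by Messager and Miracle-Solé, Schrader and Hegerfeldt [15]. Let $\theta$ be an involution that preserves the bonds and fields. Suppose that its fixed sites, the mirror, divide the other sites into two sets that are exchanged by $\theta$ and joined by no bond. If $a$ and $b$ are on opposite sides, then

$$
G(a,\theta b)\ge G(a,b). \tag{7}
$$

To see this, work in a finite symmetric region and condition on the mirror spins $\eta$. The two sides become independent mirror images, so $\langle\sigma_a\sigma_b\rangle_\eta=\langle\sigma_a\rangle_\eta\langle\sigma_{\theta b}\rangle_\eta$. The difference of the two sides of (7) is then the average over $\eta$ of the conditional covariance of $\sigma_a$ and $\sigma_{\theta b}$. This is non-negative by FKG.

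The last tool is the transfer operator. The plus state of the film is translation invariant in $y$, and reflection positive about planes of integer and half-integer $y$. By the standard construction [16] there are an operator $0\le P\le1$ on a Hilbert space and vectors $v_{x,\mathbf z}$ of norm at most one such that

$$
G\big((x,0,\mathbf z),(x',y,\mathbf z')\big)=\big(v_{x,\mathbf z},P^{|y|}v_{x',\mathbf z'}\big). \tag{8}
$$

The spectral theorem shows that the limit in (1) exists and that every $v_{x,\mathbf z}$ lies in the spectral subspace $P\le e^{-1/\xi}$. This proves the first part of (2).

It is enough to follow the decay in the surface layer. Let $b,b'$ be neighbours, with $b'\ne a$. Summing over $\sigma_{b'}$ expresses $G(a,b')$ as the covariance of $\sigma_a$ with $\tanh(K\sum_{r\sim b'}\sigma_r+H_{b'})$. This function remains increasing after we subtract $\kappa\sigma_b$, where $\kappa=K\,\mathrm{sech}^2(2dK+h+h_1+h_2)$. So FKG gives $G(a,b')\ge\kappa\,G(a,b)$. Moving both sites in (1) to the layer $x=1$ thus costs at most a factor independent of $y$, and

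$$
\frac1\xi=\lim_{y\to\infty}-\frac1y\ln W(y),\qquad W(y)=G\big((1,0,\mathbf 0),(1,y,\mathbf 0)\big). \tag{9}
$$

We come now to the central step, which is the bound $L/\xi\ge\ln3$ for the fixed-spin film. Call a *tile* the piece $0\le x,y\le L$, $\mathbf z\in\mathbb Z^{d-2}$ of the cubic lattice, with the corner sites $x,y\in\{0,L\}$ deleted. The coordinate $\mathbf z$ is a spectator and we suppress it. A tile has four disjoint sides: the rear $y=0$, the front $y=L$, and the lateral sides $x=0$ and $x=L$.

Take one tile for each element $w$ of the free group on two generators $A,B$, and make the identifications

$$
(w;x,L)=(wA;x,0),\qquad (w;L,y)=(wB;0,y). \tag{10}
$$

Sites and bonds in a shared side are counted once. The result is a lattice $\mathcal T$ whose tiles are joined in the pattern of a tree of degree four. A side of a tile, together with all the tiles reached through it, will be called a *branch* of that tile. The four branches of a tile are disjoint.

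Give every bond of $\mathcal T$ the coupling $K$. Apply a field $K$ at each of the two ends of every side, that is, at the sites next to a deleted corner. For $L=2$ the two ends coincide and the field is $2K$. All other fields are zero.

The film is contained in $\mathcal T$. Fix up every spin except those at $(A^j;x,y)$ with $j\in\mathbb Z$ and $1\le x\le L-1$. What remains is exactly the fixed-spin film, since the end fields replace the wall spins missing at the corners. Take $a=(A^0;1,0)$ and $b=(A^{n-1};1,L)$, both with $\mathbf z=\mathbf 0$. Then GHS gives

$$
W(nL)\le G_{\mathcal T}(a,b). \tag{11}
$$

The advantage of $\mathcal T$ is that both diagonals of every tile are mirrors. For the tile $w=1$ define

$$
\theta(w;x,y)=(\tau w;\,y,\,x),\qquad \theta'(w;x,y)=(\tau'w;\,L-y,\,L-x), \tag{12}
$$

where $\tau$ and $\tau'$ are the group automorphisms $A\leftrightarrow B$ and $A\leftrightarrow B^{-1}$. Both maps are involutions that respect (10), the bonds and the fields. Neither $\tau$ nor $\tau'$ fixes a non-empty reduced word, so the mirrors are just the diagonals $x=y$ and $x+y=L$ of this one tile. Each diagonal cuts $\mathcal T$ in two, because the tiles form a tree, and each separates the front branch from the rear branch. The map $\theta$ carries the front branch onto the lateral branch $x=L$, and $\theta'$ carries it onto the lateral branch $x=0$.

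Left multiplication by $A^j$ is a symmetry of $\mathcal T$, so the tile $A^j$ has corresponding reflections $\theta_j,\theta_j'$. For $0\le j\le n-1$ the site $a$ lies in the rear branch of this tile. Hence, by (7), every site $r$ in its front branch satisfies

$$
G_{\mathcal T}(a,\theta_jr)\ge G_{\mathcal T}(a,r),\qquad G_{\mathcal T}(a,\theta'_jr)\ge G_{\mathcal T}(a,r). \tag{13}
$$

Starting from $S_n=\{b\}$, define

$$
S_j=S_{j+1}\cup\theta_jS_{j+1}\cup\theta'_jS_{j+1},\qquad j=n-1,\dots,0 .
$$

Suppose that $S_{j+1}$ lies in the front branch of $A^j$, as it does for $j=n-1$. The three sets on the right then lie in three different branches of $A^j$. So they are disjoint, and they all lie in the front branch of $A^{j-1}$. By induction $S_0$ has $3^n$ elements.

Each $r\in S_0$ is an image of $b$ under a symmetry, so $H_r\ge K$. Each also satisfies $G_{\mathcal T}(a,r)\ge G_{\mathcal T}(a,b)$, by (13). The sum rule (6) on $\mathcal T$, together with (11), now gives

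$$
1\ \ge\ \sum_{r\in S_0}H_r\,G_{\mathcal T}(a,r)\ \ge\ 3^nK\,W(nL). \tag{14}
$$

Letting $n\to\infty$ and using (9), we obtain $L/\xi\ge\ln3$. Raising fields only lowers $G$, so (2) is proved for all $h\ge0$ and $h_1,h_2\ge K$.

For such fields the bound also carries the amplitude expected from finite-size scaling. Let $g(y)$ be the zero-field bulk connected correlation along an axis. By (8) and GHS, $\|P^kv_{x,\mathbf z}\|^2\le g(2k)$. We take $k=\lfloor L/2\rfloor$ and split a factor $P^k$ off each end of (8) to find

$$
G(a,b)\le3\,g\big(2\lfloor L/2\rfloor\big)\,3^{-|y|/L},\qquad |y|\ge L. \tag{15}
$$

Weak surface fields are reached by analytic continuation, following an idea used for bulk fields in [7]. By GHS it suffices to treat $h=0$ and $h_1=h_2=t$ with $0<t<K$. Let $a,b$ be the two sites in (9), with $y>0$, and let $W_\Lambda(t)$ be their correlation in a finite part $\Lambda$ of the film.

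The Lee–Yang theorem [17] says that the partition function $Z$ is non-zero when all fields have positive real part. By Hurwitz's theorem this remains true when the surface fields have positive real part and the others are real and non-negative. Write $Z=Z_+e^{H_a}+Z_-e^{-H_a}$. As there is no zero with $\mathrm{Re}\,H_a>0$, either $|Z_-|\le|Z_+|$ or $Z_+=0$. In both cases $|\langle\sigma_a\rangle|\le\coth\mathrm{Re}\,H_a$. Cauchy's estimate for the derivative with respect to $H_b$ then gives

$$
|W_\Lambda(t)|\le C_\epsilon\equiv\epsilon^{-1}\coth\epsilon\qquad\text{for }\mathrm{Re}\,t\ge\epsilon>0 .
$$

For $\epsilon<K$ put $t=\epsilon+(K-\epsilon)\sin\zeta$ on the strip $0\le\mathrm{Re}\,\zeta\le\pi/2$. Throughout the strip $\mathrm{Re}\,t\ge\epsilon$. On its right edge $t$ is real and at least $K$, so $|W_\Lambda|\le3^{-y/L}$ there. Hadamard's three-lines theorem gives, for real $\zeta$,

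$$
W_\Lambda(t)\le C_\epsilon^{\,1-2\zeta/\pi}\;3^{-2\zeta y/\pi L},\qquad \zeta=\arcsin\frac{t-\epsilon}{K-\epsilon}. \tag{16}
$$

We let $\Lambda$ fill the film, then $y\to\infty$, and finally $\epsilon\to0$. This completes the proof of (2).

We next consider the lower bounds, with $h=0$ and $d\ge3$. Fixing the two surface layers turns any film into the fixed-spin film of thickness $L-2$ and can only shorten $\xi$. It therefore suffices to treat the fixed-spin film. We denote its correlation length by $\xi_L$, which is non-decreasing in $L$ for the same reason.

Let $\Lambda_n$ be the cube $\|a\|_\infty<n$, and let $M_n$ be the magnetisation at its centre when all outside spins are fixed up. We use the following known facts at $K_c$.

(a) The bulk magnetisation satisfies $m(h)\ge c_0h^{1/3}$ for small $h>0$ [8].

(b) $M_n\to0$ as $n\to\infty$ [18].

(c) $M_n\ge c/n$ in all dimensions. Also $M_n\le C/n$ for $d\ge5$, and $M_n\le C(\ln n)^{5/2}/n$ for $d=4$ (Theorems 1.1, 1.2 and 1.4 of [19]).

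We compare two estimates of the film susceptibility

$$
\chi_L=\frac1{L-1}\sum_{x=1}^{L-1}\sum_bG\big((x,0,\mathbf 0),b\big).
$$

The upper estimate is the Gaussian domination argument of Fröhlich, Simon and Spencer [20]. In a finite region symmetric about $y=\tfrac12$, the spin configurations $s,s'$ of the planes $y=0,1$ have a joint weight of the form $\Psi(s)\Psi(s')e^{-K|s-s'|^2/2}$. A Gaussian has a positive Fourier transform, so replacing $s-s'$ by $s-s'-f$ cannot increase the total weight. That is,

$$
\big\langle e^{Kf\cdot(s-s')}\big\rangle\le e^{K|f|^2/2}.
$$

Expand to second order in $f$ and pass to the plus state. In terms of $v=\sum f_{x,\mathbf z}v_{x,\mathbf z}$ the result is $2(v,(1-P)v)\le|f|^2/K$. Since $(1-e^{-1/\xi})^{-1}\le1+\xi$,

$$
\sum_{y\in\mathbb Z}(v,P^{|y|}v)=\Big(v,\frac{1+P}{1-P}\,v\Big)\le\frac{(1+\xi_L)^2}{K}\,|f|^2 .
$$

Take $f=1$ for all $x$ and for $\mathbf z$ in a box, with $f=0$ elsewhere, and let the box grow. This gives

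$$
\chi_L\le(1+\xi_L)^2/K. \tag{17}
$$

For the lower estimate we compare the walls with a bulk field, as is done for cubes in [19]. Set $K=K_c$ and $n=\lfloor L/4\rfloor$. At least half the layers are at distance $n$ or more from both walls. For a site $a$ in such a layer, Griffiths' inequalities give $\langle\sigma_a\rangle\le M_n$ in zero bulk field and $\langle\sigma_a\rangle\ge m(h)$ in a field $h$. So (5) and (a) imply

$$
h\sum_bG(a,b)\ge c_0h^{1/3}-M_n .
$$

Choose $h=(2M_n/c_0)^3$, which is small for large $L$ by (b). Then $\chi_L\ge c_0^3/(16M_n^2)$, and with (17)

$$
1+\xi_L\ge c/M_{\lfloor L/4\rfloor}. \tag{18}
$$

Inserting (c) proves (3). In $d=3$ the recently established bound $M_n\le Cn^{-\rho}$, for some $\rho>0$ [21], likewise gives $\xi_L\ge cL^\rho$ for all large $L$.

To reach the exponent one in $d=3$ we estimate how quickly $M_n$ can change with $n$. Let $2\le n<n'$, with $K$ arbitrary. In $\Lambda_{n'}$, add a field $K$ at the inner end $b$ of each bond leaving $\Lambda_n$. There are fewer than $24n^2$ such bonds. Deleting them would give central magnetisation $M_n$, so by Griffiths' inequalities the added fields raise it to at least $M_n$.

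Each $b$ has a coordinate equal to $\pm(n-1)$. The cube $\Lambda_{n'}$ fits inside a film of thickness $2n'$ with walls parallel to that axis. By GHS and (2), $G(0,b)\le e^{-(n-1)/\xi_{2n'}}$ in $\Lambda_{n'}$. Then (5) yields

$$
M_n-M_{n'}\le24Kn^2\,e^{-(n-1)/\xi_{2n'}}. \tag{19}
$$

Suppose that at $K_c$ we had $\xi_L\le L/(\lambda\ln L)$ for all large $L$, with $\lambda>8$. Take $n'=n+1$ in (19) and sum from $n$ to infinity, using (b). This gives $M_n\le n^{3-\lambda/2+o(1)}$, which contradicts $M_n\ge c/n$. The first part of (4) follows.

For the second part, regard the fixed spins outside $\Lambda_{2n}$ as a single spin. The shell $\|b\|_\infty=n$, which has $N=24n^2+2$ sites, separates this spin from the origin. Simon's inequality [22] therefore gives

$$
M_{2n}\le\sum_{\|b\|_\infty=n}\langle\sigma_0\sigma_b\rangle\langle\sigma_b\rangle\le NM_n^2 . \tag{20}
$$

Here the averages are taken in $\Lambda_{2n}$, and each factor is at most $M_n$ by Griffiths' inequalities.

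Now $M_n$ is continuous in $K$ and vanishes at $K=0$. By (c) it exceeds $1/(2N)$ at $K_c$ when $n$ is large. So there is a coupling $K<K_c$ with $M_n=1/(2N)$, and at this coupling $M_n-M_{2n}\ge1/(4N)$. From (19) we obtain $e^{(n-1)/\xi_{4n}}\le Cn^4$. Taking $n=\lfloor L/4\rfloor$ completes the proof of (4).

The logarithm in $d=3$ disappears if one grants the scaling laws that are built into the local functional. This is our only conditional statement. Assume that at $K_c$, with $\Delta=\beta/\nu>0$,

$$
c\,y^{-2\Delta}\le g(y)\le C\,y^{-2\Delta},\qquad M_n\le Cn^{-\Delta}. \tag{21}
$$

A hyperscaling bound $M_n^2\le Cg(n)$ has recently been derived under an additional hypothesis [23]. Let $G_L(y)$ be the correlation within the middle layer of the film. The Griffiths and GHS inequalities give

$$
g(y)-M_{\lfloor L/2\rfloor}^2\le G_L(y)\le g(y).
$$

By (21) there is a fixed $\epsilon>0$ such that $y=\lfloor\epsilon L\rfloor$ satisfies $M_{\lfloor L/2\rfloor}^2\le g(2y)/2$ for all large $L$. Then (8) gives

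$$
e^{-y/\xi_L}\ge\frac{G_L(2y)}{G_L(y)}\ge\frac{g(2y)}{2g(y)}\ge c ,
$$

so that $\xi_L\ge cL$ at $K_c$ for all large $L$.

To conclude, the correlation length of the $(++)$ Ising film is at most a constant times its thickness in every dimension, and between fixed spins the constant $1/\ln3$ serves at every temperature. The proportionality $\xi\propto L$ that PMR obtained from a local functional is thereby proved up to constants for $d\ge5$ and up to logarithms for $d=4$. In $d=3$ the linear upper bound is proved in full, and the lower bound in the weaker form (4). We have not shown that $L/\xi$ converges, and $\ln3$ lies well below the predicted amplitudes $7.34$ and $8.40$. Their determination, and an unconditional removal of the logarithm in $d=3$, are not achieved here.

---

[1] M. E. Fisher and P.-G. de Gennes, C. R. Acad. Sci. Paris B **287**, 207 (1978); V. Privman and M. E. Fisher, Phys. Rev. B **30**, 322 (1984).

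[2] J. L. Cardy, Nucl. Phys. B **275**, 200 (1986); T. W. Burkhardt and T. Xue, Nucl. Phys. B **354**, 653 (1991).

[3] A. O. Parry, E. D. Macdonald and C. Rascón, arXiv:cond-mat/0004361.

[4] M. E. Fisher and P. J. Upton, Phys. Rev. Lett. **65**, 3405 (1990); Z. Borjan and P. J. Upton, Phys. Rev. Lett. **81**, 4911 (1998).

[5] M. Hasenbusch, Phys. Rev. B **82**, 104425 (2010), arXiv:1005.4749.

[6] A. Galvani, G. Gori and A. Trombettoni, Phys. Rev. E **104**, 024138 (2021); R.-X. Miao, arXiv:2612.38569.

[7] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974); F. Guerra, L. Rosen and B. Simon, Commun. Math. Phys. **41**, 19 (1975).

[8] M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[9] H. Duminil-Copin, S. Goswami and A. Raoufi, Commun. Math. Phys. **374**, 891 (2020).

[10] H. Ge, X. Li, W. Mei and A. Xia, arXiv:2612.03704.

[11] H. Duminil-Copin and R. Panis, Commun. Math. Phys. **406**, 56 (2025); R. Panis, arXiv:2608.24868.

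[12] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[13] R. B. Griffiths, J. Math. Phys. **8**, 478 and 484 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968).

[14] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[15] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977); R. Schrader, Phys. Rev. B **15**, 2798 (1977); G. C. Hegerfeldt, Commun. Math. Phys. **57**, 259 (1977).

[16] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); J. Glimm and A. Jaffe, *Quantum Physics*, 2nd ed. (Springer, 1987).

[17] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[18] M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[19] D. van Engelenburg, C. Garban, R. Panis and F. Severo, arXiv:2510.23423.

[20] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

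[21] *Polynomial one-arm decay for the critical Ising model in dimension three*, arXiv:2612.12311.

[22] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

[23] *Scaling relations for the three-dimensional Ising model*, arXiv:2612.27027, Proposition 1.3.
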